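\documentclass[11pt]{amsart}
\usepackage[margin=1in,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\avg}[2]{{\rm Av}_{#2}\left[{#1}\right]}
\newcommand{\one}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}

\title{Effective resistance and extensive amenability of wobbling groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the wobbling group of a vertex-transitive graph acts extensively amenably on the vertices if and only if the graph is recurrent. This answers a question of Juschenko and de la Salle for all finitely generated groups, and contains Garban's conjecture that the action of $W(\mathbb{Z}^d)$ on $\mathbb{Z}^d$ is not extensively amenable for any $d\geq 3$. The proof rests on a moving particle lemma for exclusion dynamics generated by finitely many permutations, which we obtain from a two-blocks estimate whose error is controlled by resistance.

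The method needs no symmetry, and applies to every bounded degree graph of anchored isoperimetric dimension greater than $2$. It also gives actions which are not extensively amenable and whose Schreier graphs have growth $O(r^{2+\epsilon})$. The exponent $2$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite cloud of particles diffusing in three-dimensional space eventually leaves every bounded region, and it takes energy to keep a given site occupied. For the symmetric exclusion process this energy is bounded below by the conductance from the site to infinity, whatever the number of particles. That process, however, has an unlimited supply of randomness, since every edge carries its own clock. Suppose instead that at each step we roll a single die, and apply the corresponding permutation, of bounded range, to all sites at once. Infinitely many regions then receive identical instructions, and the particles in them can move in lockstep. Does the energy bound survive?

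This question is well known in group theory, in a different language. The permutations of bounded range of a graph $\Gamma$ form its \emph{wobbling group} $W(\Gamma)$, and an energy bound of the above kind is an obstruction to \emph{extensive amenability} of its action. Juschenko and Monod \cite{JM} proved that the action of $W(\mathbb{Z})$ is extensively amenable, as the main step in their construction of infinite finitely generated simple amenable groups. The result was extended to all recurrent graphs in \cite{JNS,JS}. Juschenko and de la Salle \cite[Question 1.2]{JS} asked for which spaces it holds. They showed that it fails when the space contains an injective Lipschitz image of the binary tree, which requires exponential growth, and singled out $\mathbb{Z}^d$, $d\geq3$, as an open case. Juschenko, Matte Bon, Monod and de la Salle \cite[Question 1.11]{JMMS} asked whether polynomial growth of a Schreier graph implies extensive amenability. The closest earlier work is that of Garban \cite{Garban}. He used the exclusion process to show that a stronger property, in which the die may have a continuum of faces, is equivalent to recurrence, and conjectured that extensive amenability itself fails on $\mathbb{Z}^d$ for every $d\geq 3$.

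Our purpose is to settle the question of \cite{JS} on all vertex-transitive graphs, and to find the growth exponent beyond which extensive amenability can fail. \emph{On a vertex-transitive graph, extensive amenability of the wobbling action is equivalent to recurrence}, and the critical exponent is $2$. We do not decide the question on every transient graph; what remains is described in \S\ref{sec:open}.

The proof has a parallel in Chen's work on local ergodicity \cite{ChenLocal,ChenMPL}, whose terminology we borrow. There the cost of replacing the particle density on one block by the density on another is bounded through effective resistance, so that neither a symmetry of the graph nor any control on the shape of the blocks is needed. We prove a similar bound along a chain of blocks running to infinity, where the density of a finite configuration vanishes. Chen's moving particle lemma cannot be quoted for this purpose, since it uses each edge transposition separately. Most of our work goes into building finitely many permutations for which a resistance bound still holds. The construction uses van Douwen's way of letting a free product act on finite paths \cite{vanDouwen}, pairwise independent signs made from linear forms \cite{LW}, and Thomassen's subdivided trees \cite{Thomassen}.

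\section{Setup and main results}\label{sec:main}

The graph $\Gamma=(V,E)$ is always infinite, connected and of bounded degree. For a finite nonempty $\Lambda\subset V$ we write $\avg{\eta}{\Lambda}=|\Lambda|^{-1}\sum_{x\in\Lambda}\eta(x)$. The letter $C$ stands for a positive constant whose value is allowed to vary. It never depends on the function $f$, the configuration $\eta$, or the scale index $j$.

\subsection{Wobbling groups and extensive amenability}

The wobbling group $W(\Gamma)$ consists of the bijections $g:V\to V$ with $\sup_x {\rm dist}(x,gx)<\infty$. Let $\Omega$ be the countable set of configurations $\eta\in\{0,1\}^V$ with finitely many particles, and put $\eta^g=\eta\circ g$.

\begin{definition}[{\cite[Definition 1.1]{JMMS}}]
The action of a group $G$ on $V$ is \textbf{extensively amenable} if there is a $G$-invariant mean on $\Omega$ which gives full weight to $\{\eta:\eta(x)=1\}$ for every $x\in V$.
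\end{definition}

By \cite[Lemma 3.1]{JM} this is equivalent to amenability of the action of $(\mathbb{Z}/2\mathbb{Z})^{(V)}\rtimes G$ on $(\mathbb{Z}/2\mathbb{Z})^{(V)}$, which is the formulation used in \cite{JS}.

Norms and inner products refer to the real space $\ell^2(\Omega)$. The formula $(U_gf)(\eta)=f(\eta^g)$ defines orthogonal operators with $U_gU_h=U_{gh}$. For a set $S$ of permutations and $x\in V$, let
\[
\En_S(f)=\sum_{s\in S}\|U_sf-f\|^2,\qquad \rho_f(x)=\sum_{\eta\in\Omega}\eta(x)f(\eta)^2 .
\]
We call any permutation $s$ with $s^2={\rm id}$ an involution.

\subsection{Resistance and the moving particle lemma}

On a finite graph, the moving particle lemma of \cite{ChenMPL}, which is derived from the octopus inequality of \cite{CLR}, bounds the energy of the transposition $(x\,y)$ by $R_{\rm eff}(x,y)$ times the total energy of the edge transpositions. It has an elementary counterpart with $y$ at infinity. The triangle inequality gives
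\begin{equation}\label{eq:triangle}
\left|\sqrt{\rho_f(x)}-\sqrt{\rho_f(y)}\right|\leq\|U_{(x\,y)}f-f\|,
\end{equation}
so Dirichlet's principle, applied to $\sqrt{\rho_f}$, shows that for $o\in V$ and finitely supported $f$,
\begin{equation}\label{eq:MPL}
\rho_f(o)\leq R_{\rm eff}(o,\infty)\sum_{xy\in E}\|U_{(x\,y)}f-f\|^2
\end{equation}
on a transient graph. We will replace the infinite sum in \eqref{eq:MPL} by a finite one.

A \emph{subdivided binary tree} has branch vertices $x_w$, indexed by the finite binary words $w$. For nonempty $w$, let $w^-$ be $w$ without its last digit. Then $x_{w^-}$ is joined to $x_w$ by a path $\pi_w$ of length $L_w\geq1$. The \textbf{resistance of generation $k$} is
\[
R_k=4^{-k}\sum_{|w|=k}L_w .
\]
This is the energy dissipated in that generation by the unit flow which splits equally at each branch vertex. In particular $R_{\rm eff}(x_\emptyset,\infty)\leq\sum_kR_k$ by Thomson's principle \cite[Chapter 2]{LP}.

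\begin{assumption}\label{ass:1}
There are $\alpha\in(0,1]$, $C_0\geq1$, and an injective Lipschitz map into $\Gamma$ from a subdivided binary tree with
\begin{equation}\label{eq:ass}
R_k\leq C_02^{-\alpha k}\quad\text{for all }k\geq1.
\end{equation}
\end{assumption}

This holds on every graph of anchored isoperimetric dimension greater than $2$, and so on all transient vertex-transitive graphs and on supercritical percolation clusters in $\mathbb{Z}^d$, $d\geq3$; see \S\ref{sec:examples}.

\subsection{Failure of extensive amenability}

Our main result is the following.

\begin{theorem}[Extensive amenability and recurrence]\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $\Gamma$ is vertex-transitive, then the action of $W(\Gamma)$ on $V$ is extensively amenable if and only if $\Gamma$ is recurrent. In particular, the action of $W(\mathbb{Z}^d)$ on $\mathbb{Z}^d$ is extensively amenable if and only if $d\leq2$.
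\item For every $\epsilon>0$ there is a transitive action of a finitely generated group which is not extensively amenable, and in whose Schreier graph every ball of radius $r\geq1$ has at most $Cr^{2+\epsilon}$ vertices.
\end{enumerate}
\end{theorem}

The ``if'' in (1) is \cite[Theorem 1.4]{JS}. For the Cayley graph of an infinite group, recurrence means that the group is virtually $\mathbb{Z}$ or $\mathbb{Z}^2$ \cite[Theorem 3.24]{Woess}. Part (2) is false for $\epsilon=0$, since graphs of quadratic growth are recurrent and recurrent actions are extensively amenable \cite{JNS}.

Theorem \ref{thm:main} is deduced in \S\ref{sec:examples} from the next inequality.

\begin{theorem}[Moving particle lemma with finitely many moves]\label{thm:MPL}
Under Assumption \ref{ass:1}, for each $o\in V$ there are a finite set $S\subset W(\Gamma)$ of involutions and a constant $C_1$ such that
\begin{equation}\label{eq:main}
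\rho_f(o)\leq C_1\,\En_S(f)\quad\text{for all }f\in\ell^2(\Omega).
\end{equation}
Consequently, no subgroup of $W(\Gamma)$ containing $S$ acts extensively amenably on $V$.
\end{theorem}

The main step is a comparison of densities along a chain of blocks. The chain is allowed to depend on the configuration.

\begin{theorem}[Two-blocks estimate]\label{thm:2block}
Let $r_j=2^j$. Under Assumption \ref{ass:1} there are a finite set $S_0\subset W(\Gamma)$ of involutions and pairwise disjoint finite nonempty sets $F_0,F_1,\ldots\subset V$, each $F_j$ partitioned into blocks of size at least $|F_j|^{1/2}$, with the following property. Let $\mathcal{G}_j$ be the set of $\eta\in\Omega$ for which one can choose blocks $\Lambda_l\subset F_l$, $l\geq j$, with
\begin{equation}\label{eq:chain}
\left|\avg{\eta}{\Lambda_l}-\avg{\eta}{\Lambda_{l+1}}\right|\leq3\cdot2^{-r_l}\quad\text{for all }l\geq j.
\end{equation}
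Then for all $j\geq0$ and $f\in\ell^2(\Omega)$,
\begin{equation}\label{eq:2block}
\|\one_{\Omega\setminus\mathcal{G}_j}f\|\leq Ce^{-r_j/24}\|f\|+C\sqrt{\En_{S_0}(f)}.
\end{equation}
\end{theorem}

The set $S_0$ is constructed in \S\ref{sec:moves}, and \eqref{eq:2block} is proved in \S\ref{sec:2block}.

\begin{proof}[Proof of Theorem \ref{thm:MPL}, assuming Theorem \ref{thm:2block}]
Fix $j\geq2$ so large that the coefficient of $\|f\|$ in \eqref{eq:2block} is at most $\frac12$, and write $F=F_j$. Any $\eta\in\Omega$ vanishes on $F_l$ for all large $l$. If $\eta\in\mathcal{G}_j$, summing \eqref{eq:chain} therefore gives $\avg{\eta}{\Lambda_j}\leq6\cdot2^{-r_j}<1$. So no configuration which fills $F$ belongs to $\mathcal{G}_j$. By \eqref{eq:2block} there is $\delta>0$ such that
\begin{equation}\label{eq:full}
\|h\|=1\ \text{ and }\sum_{\eta:\ \eta\equiv1\text{ on }F}h(\eta)^2\geq\frac12\quad\Longrightarrow\quad\En_{S_0}(h)\geq\delta .
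\end{equation}

To make this homogeneous we take unions of independent samples, a device from \cite[Lemma 3.1]{JM}. We may assume $\|f\|=1$ and $f\geq0$, since passing to $|f|$ does not increase the energy. Let $p=\min_{x\in F}\rho_f(x)$. Suppose that $p>0$, and put $n=\lceil p^{-1}\log(2|F|)\rceil$. Define $h\geq0$ by letting $h^2$ be the law of the pointwise maximum of $n$ independent configurations with law $f^2$. This maximum fills $F$ with probability at least $1-|F|(1-p)^n\geq\frac12$, so \eqref{eq:full} applies. For any permutation $s$, the Cauchy-Schwarz inequality gives
\[
h(\zeta)h(\zeta^s)\geq\sum_{\eta_1\vee\cdots\vee\eta_n=\zeta}\ \prod_{l=1}^nf(\eta_l)f(\eta_l^s).
\]
Summing over $\zeta$, we get $\langle h,U_sh\rangle\geq\langle f,U_sf\rangle^n\geq1-n(1-\langle f,U_sf\rangle)$, that is, $\|U_sh-h\|^2\leq n\|U_sf-f\|^2$. Hence $\delta\leq n\En_{S_0}(f)$. Since $n\leq C/p$, we conclude that $p\leq C\En_{S_0}(f)$, and this is also true if $p=0$. Let $S$ consist of $S_0$ and the transpositions $(o\,x)$, $x\in F\setminus\{o\}$. Then \eqref{eq:main} follows from \eqref{eq:triangle}.

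Finally, suppose that an $S$-invariant mean gives full weight to $\{\eta(o)=1\}$. It is a weak-$*$ limit of finitely supported probability measures on this set. By Day's convexity argument there are such measures $\mu$ for which $\sum_{s\in S}\|U_s\mu-\mu\|_{\ell^1}$ is arbitrarily small. For $f=\sqrt\mu$ this sum dominates $\En_S(f)$, while $\rho_f(o)=1$. This contradicts \eqref{eq:main}.
\end{proof}

\subsection{Inverted orbits and the boundary-driven process}

The conjecture in \cite{Garban} is also phrased in terms of random walks. Let $s_1,s_2,\ldots$ be independent, each equal to the identity with probability $\frac12$ and uniform on $S$ otherwise. Put $g_n=s_n\cdots s_1$ and $g_0={\rm id}$. The \emph{inverted orbit} of $o$ is $O_n=\{g_l^{-1}o:0\leq l\leq n\}$. Its size is the number of particles supplied by a reservoir which keeps $o$ occupied, when the system starts empty and is stirred by $s_1,\ldots,s_n$.

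\begin{theorem}[Lower tail of inverted orbits]\label{thm:orbit}
Let $o$ and $S$ be as in Theorem \ref{thm:MPL}. There is $\kappa>0$ such that for all $n\geq1$,
\[
\mathbb{E}\left[2^{-|O_n|}\right]\leq e^{-\kappa n}\quad\text{and}\quad\mathbb{P}\left[|O_n|\leq\kappa n/2\right]\leq e^{-\kappa n/2}.
\]
\end{theorem}

The proof is in \S\ref{sec:boundary}. Bounds of this form were obtained in \cite{Garban} for step distributions of infinite support.

\section{Construction of the moves}\label{sec:moves}

We cut the tree into links, and attach to each link a ladder whose two rails start at the ends of the link. Moves of one kind slide particles along the rails. Moves of the other kind exchange the rails at certain rungs, according to a label which is different for each link. Once a pair of particles has travelled along its whole ladder, it has read the whole label, and this will decorrelate it from the other pairs.

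\subsection{Making room}

In a subdivided binary tree, the \emph{spare ray} of $x_w$ is the concatenation of $\pi_{w1},\pi_{w10},\pi_{w100},\ldots$, with the initial vertex $x_w$ removed. The spare rays are pairwise disjoint, because a word has at most one representation in the form $w10\cdots0$.

\begin{lemma}\label{lem:room}
Let $\mathbb{T}^0$ be a subdivided binary tree with lengths $L^0_w$, let $M\in\mathbb{N}$, and let $\mathbb{T}$ be the subdivided binary tree with lengths $L_w=\lceil L^0_w/(2M)\rceil$. There are pairwise disjoint sets $D(x)$ of $M$ vertices of $\mathbb{T}^0$, one for each vertex $x$ of $\mathbb{T}$, such that $D(x)\cup D(y)$ has diameter at most $6M$ whenever $x$ and $y$ are adjacent.
\end{lemma}

\begin{proof}
Number the vertices of the path $\pi^0_w$ of $\mathbb{T}^0$ from $0$ to $L^0_w$. If $x$ is the $i$th interior vertex of $\pi_w$, $1\leq i<L_w$, let $D(x)$ consist of the vertices at even distance from the root among those numbered $2M(i-1)+1,\ldots,2Mi$. These are interior to $\pi_w^0$, since $2M(L_w-1)<L^0_w$. Let $D(x_w)$ consist of the vertices at odd distance from the root among the first $2M$ vertices of the spare ray of $x^0_w$. The sets are disjoint, and the diameter bound follows from $L^0_w\leq2ML_w$.
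\end{proof}

Let $\mathbb{T}^0$ be the tree in Assumption \ref{ass:1}, and apply the lemma with $M=42$. From here until the end of \S\ref{sec:2block}, the symbols $x_w$, $\pi_w$, $L_w$ and $R_k$ refer to $\mathbb{T}$. As $L_w\leq L_w^0$, the bound \eqref{eq:ass} remains valid.

\subsection{Links and ladders}

Fix an integer $K\geq75/\alpha$, and set $k_j=Kr_j$ for $j\geq0$. A word $w$ has \emph{stage} $j$ if $k_j<|w|\leq k_{j+1}$. In that case let
\[
n_w=\lceil L_w/(2r_j)\rceil\leq L_w .
\]
Form an abstract forest by taking nodes $y_w$, $|w|\geq k_0$, and joining $y_{w^-}$ to $y_w$ by a path of $n_w$ edges whenever $|w|>k_0$. We call these edges the \emph{links of $w$}, and give them the stage of $w$. A link $e$ is directed from $y_{w^-}$ towards $y_w$, with tail $\underline e$ and head $\overline e$. The forest has degree at most $3$, so we can color the links with colors $i\in\{1,2,3\}$ in such a way that links of the same color have no common endpoint. Let $\mathcal{L}_{i,j}$ be the set of links of color $i$ and stage $j$.

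The \emph{ladder} of a link $e$ of stage $j$ consists of the \emph{sites}
\[
(e,p,\sigma),\qquad p\in\{0,1,\ldots,2r_j\},\quad\sigma\in\{+,-\}.
\]
We identify $(e,0,-)$ with $\underline e$ and $(e,0,+)$ with $\overline e$, and make no other identifications. Thus ladders of the same color are pairwise disjoint.

\begin{lemma}\label{lem:place}
The sites can be mapped injectively into $V$ so that, for every link $e$ of stage $j$,
\begin{align}
{\rm dist}\big((e,p-1,\sigma),(e,p,\sigma)\big)&\leq C\quad\text{for }1\leq p\leq2r_j\text{ and }\sigma\in\{+,-\},\label{eq:rail}\\
{\rm dist}\big((e,p,+),(e,p,-)\big)&\leq C\quad\text{for }r_j\leq p\leq2r_j.\label{eq:rung}
\end{align}
\end{lemma}

\begin{proof}
Let $w$ have stage $j$, and put $b=2r_jn_w-L_w\geq0$. Consider the walk in $\mathbb{T}$ which follows $\pi_w$, takes $\lfloor b/2\rfloor$ steps along the spare ray of $x_w$, comes back to $x_w$, and pauses for one step if $b$ is odd. Cut it into $n_w$ consecutive pieces of length $2r_j$, and assign them in order to the links of $w$. If $e$ receives the piece $(z_0,\ldots,z_{2r_j})$, define the \emph{positions} of its sites by
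\[
(e,p,-)\mapsto z_p,\qquad(e,p,+)\mapsto z_{\max(p,\,2r_j-p)}.
\]
This respects the identifications, since $\underline e\mapsto z_0$ and $\overline e\mapsto z_{2r_j}$. The two sites in \eqref{eq:rail} or \eqref{eq:rung} have equal or adjacent positions.

A vertex of $\mathbb{T}$ occurs at most $7$ times in all these walks together: three times on the paths $\pi_w$, twice on a spare ray, once upon returning from its own spare ray, and once in a pause. Each occurrence lies in at most two pieces, and in each piece it accounts for at most three sites. So at most $42$ sites have a given position $x$. We place them at distinct points of $D(x)$, and then apply the map of Assumption \ref{ass:1}.
\end{proof}

Henceforth the sites, including the nodes $y_w$, are regarded as vertices of $\Gamma$.

\subsection{Types, labels and moves}

A word in the letters $\mathsf a,\mathsf b,\mathsf c$ is \emph{reduced} if consecutive letters differ. Let $\mathcal{U}_j$ be the set of reduced words of length $2r_j$, so that $|\mathcal{U}_j|=3\cdot2^{2r_j-1}\leq2^{3r_j}$. Put
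\[
I_j=\{k_j-9r_j+1,\ldots,k_j\},
\]
and note that $\min I_0\geq1$ and $\min I_{j+1}>k_j$. Fix surjections
\[
\psi_j=(\psi_j^1,\psi_j^2,\psi_j^3):\{0,1\}^{I_j}\to\mathcal{U}_j^3 .
\]
If $e\in\mathcal{L}_{i,j}$ is a link of $w$, its \textbf{type} is the reduced word $u(e)=\psi^i_j(w|_{I_j})$.

By \eqref{eq:ass}, the number of links of stage $j$ is at most $\sum_{k\leq k_{j+1}}4^kR_k\leq2C_02^{4Kr_j}$. Choose an integer $m$ with $2^m\geq2C_02^{4K}$. Then this number is at most $2^{mr_j}$ for every $j$. We can therefore give the links of stage $j$ pairwise distinct \textbf{labels}
\[
\lambda_e:\{0,\ldots,2r_j\}\to\mathbb{F}_2^m,\qquad\lambda_e(p)=0\text{ for }p\leq r_j .
\]

For each color $i$ we define the following permutations of $V$. They fix all vertices which are not mentioned.
\begin{itemize}
\item For $\mathsf s\in\{\mathsf a,\mathsf b,\mathsf c\}$, the \emph{slide} $\mathsf s^{(i)}$ exchanges $(e,p-1,\sigma)$ and $(e,p,\sigma)$, for both signs $\sigma$, whenever $e$ has color $i$ and the $p$th letter of $u(e)$ is $\mathsf s$.
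\item For $v\in\mathbb{F}_2^m$, the \emph{flip} $\tau^{(i)}_v$ exchanges $(e,p,+)$ and $(e,p,-)$ whenever $e$ has color $i$ and $v\cdot\lambda_e(p)=1$.
\end{itemize}
These are well-defined involutions, because types are reduced words and ladders of one color are disjoint. They lie in $W(\Gamma)$ by Lemma \ref{lem:place}, and each of them preserves every ladder of color $i$. The map $v\mapsto\tau_v^{(i)}$ is a homomorphism. We let $S_0$ be the set of all slides and flips. It has at most $3(3+2^m)$ elements, each acting on all stages at once.

\section{Two-blocks estimate: Proof of Theorem \ref{thm:2block}}\label{sec:2block}

\subsection{Flows and their energy}

Let $I=\bigcup_jI_j$ and $\iota(k)=|I\cap[1,k]|$, so that
\begin{equation}\label{eq:iota}
\iota(k_j)=9(2^{j+1}-1)\leq18r_j .
\end{equation}
A \emph{route} is an element $\xi\in\{0,1\}^I$. For a word $w$ of length $k$, put
\[
\theta^\xi(w)=\begin{cases}2^{\iota(k)-k},&\text{if $w$ agrees with $\xi$ on $I\cap[1,k]$},\\0,&\text{otherwise.}\end{cases}
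\]
Then $\theta^\xi(w)=\theta^\xi(w0)+\theta^\xi(w1)$. This is the unit flow which follows $\xi$ at the generations in $I$ and splits equally at all others. We write $\theta^\xi(e)=\theta^\xi(w)$ for a link $e$ of $w$. On links of stage $j$ the flow depends only on the restriction of $\xi$ to $I\cap[1,k_{j+1}]$. Let $\Xi_j$ be the set of these restrictions.

\begin{lemma}\label{lem:energy}
For each color $i$ and each $j\geq0$,
\[
\sum_{\xi\in\Xi_j}\sum_{e\in\mathcal{L}_{i,j}}\theta^\xi(e)^2\leq2^{72r_j}\sum_{k>k_j}R_k\leq C2^{-3r_j}.
\]
\end{lemma}

\begin{proof}
A word $w$ of stage $j$ and length $k$ agrees with exactly $2^{\iota(k_{j+1})-\iota(k)}$ elements of $\Xi_j$. By \eqref{eq:iota},
\[
\sum_{\xi\in\Xi_j}\theta^\xi(w)^2=2^{\iota(k_{j+1})+\iota(k)}4^{-k}\leq2^{72r_j}4^{-k}.
\]
Since $w$ has at most $L_w$ links, the first inequality follows. The second follows from \eqref{eq:ass} and $\alpha K\geq75$.
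\end{proof}

The quantities which we need to control are
\[
J^\xi_{i,j}(\eta)=\sum_{e\in\mathcal{L}_{i,j}}\theta^\xi(e)\left[\eta(\underline e)-\eta(\overline e)\right].
\]
Because $I_j\subset[1,k_j]$, all links which contribute to this sum have the same type, namely $\psi_j^i(\xi|_{I_j})$.

\begin{definition}
A configuration $\eta$ is \emph{$(i,j)$-balanced} if there exists $u\in\mathcal{U}_j$ such that
\[
|J^\xi_{i,j}(\eta)|\leq2^{-r_j}\quad\text{for every route $\xi$ with }\psi^i_j(\xi|_{I_j})=u.
\]
We call $u$ a \emph{witness}, and denote by $\mathcal{N}_{i,j}$ the set of configurations which are not $(i,j)$-balanced.
\end{definition}

\subsection{Spectral estimate}

Fix a color $i$, and omit it from the notation for slides and flips. Let
\[
A=2^{-m}\sum_{v\in\mathbb{F}_2^m}U_{\tau_v},\qquad B=\frac13\left(U_{\mathsf a}+U_{\mathsf b}+U_{\mathsf c}\right),\qquad P=ABA .
\]
Here $A$ is an orthogonal projection and $P$ is a symmetric Markov operator on $\Omega$. Moreover
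\begin{equation}\label{eq:Pf}
\|Pf-f\|\leq2\|Af-f\|+\|Bf-f\|\leq3\sqrt{\En_{S_0}(f)}.
\end{equation}

Under random slides, a particle needs a time of order $r_j^2$ to cross a given ladder. The point of the next lemma is that the ladders of \emph{some} type are crossed in a time of order $r_j$, with a failure probability exponentially small in that time.

\begin{lemma}\label{lem:mix}
For all $j\geq0$ and $\eta\in\Omega$, we have $(P^{12r_j}\one_{\mathcal{N}_{i,j}})(\eta)\leq Ce^{-r_j/6}$.
\end{lemma}

\begin{proof}
Write $r=r_j$ and $t=12r$. As $P^t=A(BA)^t$, the left side equals $\mathbb{P}[\eta^g\in\mathcal{N}_{i,j}]$, where
\[
g=\tau_{v_t}\mathsf s_t\,\tau_{v_{t-1}}\cdots\tau_{v_1}\mathsf s_1\,\tau_{v_0}
\]
and the letters $\mathsf s_l$ and vectors $v_l$ are independent and uniform.

\emph{Choice of the witness.} Let $X_n$ be the length of the reduced word obtained from $\mathsf s_1\mathsf s_2\cdots\mathsf s_n$ by repeatedly deleting pairs of equal adjacent letters. The increments of $X_n$ are $\pm1$, and given the past, each is $+1$ with probability at least $\frac23$. Thus $X_t$ stochastically dominates a sum of $t$ independent signs with total mean $4r$. By Hoeffding's inequality,
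\begin{equation}\label{eq:hoeffding}
\mathbb{P}[X_t<2r]\leq\exp\left(-\frac{(2r)^2}{2t}\right)=e^{-r/6}.
\end{equation}
For the rest of the proof we condition on letters $\mathsf s_1,\ldots,\mathsf s_t$ with $X_t\geq2r$. Let $n$ be the first time at which $X_n=2r$, and let $u=u_1\cdots u_{2r}\in\mathcal{U}_j$ be the reduced word at that time.

Let a letter $\mathsf s$ act on $\{0,\ldots,2r\}$ by exchanging $p-1$ and $p$ whenever $u_p=\mathsf s$. Set $p_0=0$ and $p_l=\mathsf s_l(p_{l-1})$. The letters act as involutions, so $p_n$ is also the result of applying $u_1,\ldots,u_{2r}$ in turn to $0$. Hence $p_n=2r$. Since $|p_l-p_{l-1}|\leq1$, the sequence $p_0,\ldots,p_t$ visits every point of $\{0,\ldots,2r\}$.

\emph{Decorrelation.} For every $e\in\mathcal{L}_{i,j}$ of type $u$, the definition of the moves gives
\[
g(e,0,\sigma)=(e,p_t,\varepsilon_e\sigma),\qquad\varepsilon_e=(-1)^{\sum_{l=0}^tv_l\cdot\lambda_e(p_l)}.
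\]
Therefore
\[
\eta^g(\underline e)-\eta^g(\overline e)=\varepsilon_e\left[\eta(e,p_t,-)-\eta(e,p_t,+)\right].
\]
The bracket lies in $\{-1,0,1\}$ and does not depend on the vectors $v_l$. If $e\neq e'$ are two such links, their labels differ, so $\lambda_e(p_l)\neq\lambda_{e'}(p_l)$ for some $l$. Averaging over $v_l$ shows that $\mathbb{E}[\varepsilon_e\varepsilon_{e'}]=0$. Consequently, for every $\xi$ with $\psi^i_j(\xi|_{I_j})=u$,
\[
\mathbb{E}\left[J^\xi_{i,j}(\eta^g)^2\right]\leq\sum_{e\in\mathcal{L}_{i,j}}\theta^\xi(e)^2 .
\]
By Chebyshev's inequality, a union bound over $\Xi_j$, and Lemma \ref{lem:energy}, the conditional probability that $u$ is not a witness for $\eta^g$ is at most $2^{2r}\cdot C2^{-3r}=C2^{-r}$. Together with \eqref{eq:hoeffding}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:spectral}
For all $j\geq0$ and $f\in\ell^2(\Omega)$,
\[
\left\|\one_{\bigcup_{l\geq j}\mathcal{N}_{i,l}}\,f\right\|\leq Ce^{-r_j/24}\|f\|+C\sqrt{\En_{S_0}(f)}.
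\]
\end{lemma}

\begin{proof}
Put $\beta=e^{-1/288}$, and write $f=f_1+f_2$, where $f_1$ is the image of $f$ under the spectral projection of $P$ for the interval $[\beta,1]$. By the spectral theorem and \eqref{eq:Pf},
\begin{equation}\label{eq:f2}
\|f_2\|\leq(1-\beta)^{-1}\|f-Pf\|\leq C\sqrt{\En_{S_0}(f)}.
\end{equation}

Fix $l\geq j$, and write $t=12r_l$ and $\mathcal{N}=\mathcal{N}_{i,l}$. The spectral theorem also provides $h\in\ell^2(\Omega)$ with $f_1=P^th$ and $\|h\|\leq\beta^{-t}\|f\|=e^{r_l/24}\|f\|$. Using Jensen's inequality, the symmetry of $P$, and Lemma \ref{lem:mix}, we get
\[
\|\one_{\mathcal{N}}f_1\|^2\leq\sum_{\eta\in\mathcal{N}}P^t(h^2)(\eta)=\sum_{\eta\in\Omega}h(\eta)^2(P^t\one_{\mathcal{N}})(\eta)\leq Ce^{-r_l/6}\|h\|^2\leq Ce^{-r_l/12}\|f\|^2 .
\]
The sum of these bounds over $l\geq j$ is at most $Ce^{-r_j/12}\|f\|^2$. Take the square root and add \eqref{eq:f2}.
\end{proof}

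\subsection{Choosing the blocks}

\begin{proof}[Proof of Theorem \ref{thm:2block}]
Let $F_j=\{y_w:|w|=k_j\}$. As $\xi$ ranges over all routes, the sets
\[
\Lambda^\xi_j=\{y_w:|w|=k_j,\ \theta^\xi(w)\neq0\}
\]
form a partition of $F_j$. By \eqref{eq:iota}, each has $2^{k_j-\iota(k_j)}\geq2^{k_j/2}=|F_j|^{1/2}$ elements.

Fix $\xi$ and $\eta$, and put $a_k=\sum_{|w|=k}\theta^\xi(w)\eta(y_w)$ for $k\geq k_0$. The sum of $\theta^\xi(e)[\eta(\underline e)-\eta(\overline e)]$ over the links of $w$ is $\theta^\xi(w)[\eta(y_{w^-})-\eta(y_w)]$. Since $\theta^\xi$ is a flow, summing this over $|w|=k$ gives $a_{k-1}-a_k$. Also $a_{k_l}$ is the average of $\eta$ over $\Lambda^\xi_l$. Thus
\begin{equation}\label{eq:telescope}
\avg{\eta}{\Lambda^\xi_l}-\avg{\eta}{\Lambda^\xi_{l+1}}=\sum_{i=1}^3J^\xi_{i,l}(\eta).
\end{equation}

Now suppose that $\eta$ is $(i,l)$-balanced for all colors $i$ and all $l\geq j$, with witnesses $u_{i,l}$. The sets $I_l$ are disjoint and the maps $\psi_l$ are onto, so there is a single route $\xi$ with
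\[
\psi_l(\xi|_{I_l})=(u_{1,l},u_{2,l},u_{3,l})\quad\text{for all }l\geq j.
\]
For this route \eqref{eq:telescope} implies \eqref{eq:chain}, and hence $\eta\in\mathcal{G}_j$. We have shown that $\Omega\setminus\mathcal{G}_j\subset\bigcup_{i=1}^3\bigcup_{l\geq j}\mathcal{N}_{i,l}$. Applying Lemma \ref{lem:spectral} to each color gives \eqref{eq:2block}.
\end{proof}

\section{The boundary-driven process: Proof of Theorem \ref{thm:orbit}}\label{sec:boundary}

The passage to inverted orbits follows \cite[\S4]{JMMS}. We include the argument, which is short once \eqref{eq:main} is available.

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Let $Q$ be the Markov operator which replaces $\eta(o)$ by a fair coin toss. It is an orthogonal projection on $\ell^2(\Omega)$. Let $P_S=\frac12+\frac1{2|S|}\sum_{s\in S}U_s$, a nonnegative self-adjoint operator. If $Qf=f$, then $\rho_f(o)=\frac12\|f\|^2$, and \eqref{eq:main} gives
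\[
\langle f,(1-P_S)f\rangle=\frac{\En_S(f)}{4|S|}\geq\kappa\|f\|^2,\qquad\kappa=\frac1{8C_1|S|}.
\]
Hence $0\leq QP_SQ\leq1-\kappa$.

Start from the empty configuration $\mathbf 0$ and resample the site $o$. At each time $l\geq1$, move every particle by $s_l$ and resample $o$ again. Call the resulting configuration $\eta_l$. Then $\eta_l\circ g_l$ is obtained from $\eta_{l-1}\circ g_{l-1}$ by resampling the site $g_l^{-1}o$. Given the steps, $\eta_n\circ g_n$ is therefore uniform among the configurations supported in $O_n$. It follows that
\[
\mathbb{E}\left[2^{-|O_n|}\right]=\mathbb{P}[\eta_n=\mathbf 0]=\langle\one_{\{\mathbf 0\}},(QP_SQ)^n\one_{\{\mathbf 0\}}\rangle\leq e^{-\kappa n}.
\]
The second bound follows from Markov's inequality.
\end{proof}

\section{Examples and proof of Theorem \ref{thm:main}}\label{sec:examples}

\subsection{Graphs of isoperimetric dimension greater than two}

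For $U\subset V$, let $\partial U$ be the set of vertices outside $U$ with a neighbor in $U$. We say that $\Gamma$ satisfies the \textbf{anchored $d$-dimensional isoperimetric inequality} if there are $o\in V$ and $c>0$ such that
\begin{equation}\label{eq:iso}
|\partial U|\geq c|U|^{1-1/d}\quad\text{for all finite connected }U\ni o .
\end{equation}
Thomassen \cite{Thomassen} deduced transience from such inequalities by extracting a subdivided binary tree. We prove the quantitative version that we need.

\begin{proposition}\label{prop:iso}
If \eqref{eq:iso} holds for some real $d>2$, then Assumption \ref{ass:1} holds with $\alpha=\frac{d-2}{d-1}$.
\end{proposition}

\begin{proof}
Call a finite connected set $U\ni o$ \emph{saturated} if $|\partial U'|>|\partial U|$ for every finite connected $U'\supsetneq U$. Every finite connected $U\ni o$ is contained in a saturated set $U^*$ with $|\partial U^*|\leq|\partial U|$. Indeed, by \eqref{eq:iso} the finite connected supersets of $U$ with at most $|\partial U|$ boundary vertices have bounded size, and we take a largest one.

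\emph{Splitting a path.} Let $U$ be saturated, $v\in\partial U$, and $U'=(U\cup\{v\})^*$. We claim that there are paths from $\partial U$ to $\partial U'$, two starting at $v$ and one at each other vertex of $\partial U$, which are disjoint apart from the common starting point $v$, and all of whose vertices but the last lie in $U'\setminus U$. Paths of length zero are allowed.

Take the graph induced on $(U'\cup\partial U')\setminus U$, and add a vertex $v'$ with the same neighbors as $v$. If the claim fails, Menger's theorem gives a minimal set $Z$ separating $\partial U\cup\{v'\}$ from $\partial U'$ in this graph, with $|Z|\leq|\partial U|$. A path to $\partial U'$ which visits $v$ or $v'$ can be restarted, at its last such visit, from either of them. By minimality, $Z$ thus contains both or neither of $v,v'$. Let $U''$ be the component containing $U$ in the graph obtained from $\Gamma$ by deleting $Z\setminus\{v'\}$. Then $U''\subset U'$ and $\partial U''\subset Z\setminus\{v'\}$. If $v\notin Z$, then $U''\supsetneq U$ and $|\partial U''|\leq|\partial U|$. If $v\in Z$, then $|\partial U''|<|\partial U|$. Both cases contradict the saturation of $U$, and the claim follows.

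\emph{Growing the tree.} We construct saturated sets $U_n$ and finite subtrees $T_n$ of $\Gamma$. The tree $T_n$ has $n+1$ \emph{tips}, which lie in $\partial U_n$ and are named by binary words. Its other vertices lie in $U_n$. Start with $U_0=\{o\}^*$, and let $T_0$ be one vertex of $\partial U_0$, named by the empty word.

Given $T_n$, choose a tip $v$ whose name $w$ is shortest. Put $x_w=v$ and $U_{n+1}=(U_n\cup\{v\})^*$. Extend each other tip along its path from the claim, passing its name to the endpoint. Attach the two paths from $v$, which have positive length since $v\in U_{n+1}$, and name their endpoints $w0$ and $w1$. The added paths meet $T_n$ only at their starting points, so the result $T_{n+1}$ is a tree with the required properties.

The union of the $T_n$ is a subdivided binary tree. For $n=2^{k+1}-1$, all paths $\pi_w$ with $|w|\leq k$ lie in $U_n$. If $\Delta$ is the maximal degree, then $|\partial U_n|\leq|\partial U_0|+\Delta n$. So \eqref{eq:iso} gives
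\[
R_k\leq4^{-k}|U_n|\leq C4^{-k}2^{kd/(d-1)}=C2^{-\alpha k}.\qedhere
\]
\end{proof}

\subsection{Euclidean lattices and vertex-transitive graphs}

The lattice $\mathbb{Z}^d$ satisfies the $d$-dimensional isoperimetric inequality. Theorems \ref{thm:MPL} and \ref{thm:orbit} therefore hold on $\mathbb{Z}^d$ for all $d\geq3$, which proves the conjecture of \cite{Garban}.

For a general vertex-transitive graph we use two classical facts about the volume $\mathcal{V}(r)$ of a ball of radius $r$. First, by the theorems of Gromov and Trofimov, either $\mathcal{V}(r)\leq Cr^2$ for all $r\geq1$, in which case the graph is recurrent, or $\mathcal{V}(r)\geq cr^3$ for some $c>0$ and all $r\geq1$; see \cite[\S5]{Woess}. Second, in the latter case there is $c'>0$ with $|\partial U|\geq c'|U|^{2/3}$ for all finite $U$. This is the inequality of Coulhon and Saloff-Coste \cite{CSC}; see \cite[\S7]{LMS} for transitive graphs.

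\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
If $\Gamma$ is recurrent, the action is extensively amenable by \cite[Theorem 1.4]{JS}. If $\Gamma$ is transient, then \eqref{eq:iso} holds with $d=3$ by the facts just quoted. Now apply Proposition \ref{prop:iso} and Theorem \ref{thm:MPL}.
\end{proof}

\subsection{Trees of nearly quadratic growth}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Put $\gamma=1/(1+\epsilon)$, and let $\Gamma$ be the subdivided binary tree with $L_w=\lceil2^{\gamma|w|}\rceil$. Then $R_k\leq2\cdot2^{-(1-\gamma)k}$, so Assumption \ref{ass:1} holds.

The branch vertices of generation $k$ are at distance comparable to $2^{\gamma k}$ from the root, and the first $k$ generations contain at most $C2^{(1+\gamma)k}$ vertices. The ball of radius $r\geq1$ about the root thus has at most $Cr^{1+1/\gamma}=Cr^{2+\epsilon}$ vertices. The same bound follows for any ball of radius $r$ whose center is within $2r$ of the root. If the center is farther away, every path $\pi_w$ which meets the ball has length at least $r/C$. The ball then meets boundedly many of these paths, and has at most $Cr$ vertices.

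Partition the edges of $\Gamma$ into three matchings, and view each matching as an involution. Let $G$ be generated by these involutions and the set $S$ of Theorem \ref{thm:MPL}. The action of $G$ on $V$ is transitive and not extensively amenable. The identity map of $V$ is bi-Lipschitz between the Schreier graph and $\Gamma$, so the growth bound carries over.
\end{proof}

\subsection{Percolation clusters}

Pete \cite{Pete} proved that the infinite cluster of supercritical Bernoulli percolation on $\mathbb{Z}^d$ almost surely satisfies the anchored $d$-dimensional isoperimetric inequality. For $d\geq3$, the action of the wobbling group of the cluster is therefore almost surely not extensively amenable. For $d=2$ the cluster is recurrent and the action is extensively amenable.

\section{Open questions}\label{sec:open}

\textbf{Barely transient graphs.} We have not shown that transience alone rules out extensive amenability on a graph of bounded degree. A test case is the subdivided binary tree with $L_w=\lceil2^{|w|}/|w|^2\rceil$, for which $R_k$ is summable but does not decay exponentially. Our proof uses exponential decay twice: to pay for confining the flow to links of one type in Lemma \ref{lem:energy}, and to obtain an exponentially small probability from Chebyshev's inequality in Lemma \ref{lem:mix}.

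\textbf{Flows in place of trees.} Assumption \ref{ass:1} provides a unit flow to infinity which lies in $\ell^q$ for some $q<2$, whereas transience is equivalent to the existence of one in $\ell^2$. Does the existence of a unit flow in $\ell^q$, $q<2$, imply \eqref{eq:main}? To follow our argument one would have to split such a flow, at every scale, into many flows with disjoint supports and controlled energy.

\end{document}
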